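\documentclass[twoside]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\d}{\,\mathrm{d}}
\let\leq\leqslant
\let\geq\geqslant
\let\eps\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{The Optimal Constant in Massey's Inequality for Every R\'enyi Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Massey bounded the entropy of an integer-valued random variable of variance $\sigma^2$ by that of a Gaussian of variance $\sigma^2+\frac1{12}$. Rioul extended the bound, with the same constant $\frac1{12}$, to all R\'enyi orders $\alpha>\frac13$, the only ones for which such a bound exists. We determine the optimal constant for each of these orders. There is a critical order $\alpha_0\approx1.1418$. For $\alpha\geq\alpha_0$, the discrete entropy power exceeds the largest continuous entropy power of the same variance by at most one. For $\alpha<\alpha_0$ this fails, and the optimal constant is attained by a single symmetric discrete $\alpha$-Gaussian distribution, up to translation. For Shannon's entropy, $\frac1{12}$ becomes $0.058597\ldots<\frac1{17}$. We also find, for all $\alpha>1$, the optimal constant in an entropy--variance inequality of Bobkov, Marsiglietti and Melbourne. An application gives a lower bound on the second guessing moment, with or without side information, whose multiplicative and additive constants are both optimal.
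\end{abstract}

\begin{IEEEkeywords}
Discrete Gaussian distributions, entropy power, guessing moments, Massey's inequality, Poisson summation formula, R\'enyi entropies, Riesz means.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{M}{assey's} bound on the entropy of an integer-valued random variable $X$ of variance $\sigma^2$,
\begin{equation}\label{massey}
H(X)<\tfrac12\ln\bigl(2\pi e(\sigma^2+\tfrac1{12})\bigr),
\end{equation}
goes back to the 1970s~\cite{Massey88} and is now a textbook exercise~\cite[Prob.~8.7]{CT}. It is proved by adding an independent uniform variable to $X$, and $\frac1{12}$ is the variance of that variable.

The same proof applies to the R\'enyi entropy $H_\alpha(X)=\frac1{1-\alpha}\ln\sum_k p(k)^\alpha$. Write $N_\alpha(X)=e^{2H_\alpha(X)}$ for the entropy power, and let $A_\alpha$ be the largest entropy power of a \emph{continuous} variable of unit variance. For instance, $A_{1/2}=4\pi^2$, $A_1=2\pi e$, $A_2=\frac{125}9$ and $A_\infty=12$. Then
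\begin{equation}\label{main}
N_\alpha(X)\leq A_\alpha(\sigma^2+c)
\end{equation}
holds with $c=\frac1{12}$. This was shown by Rioul~\cite[Thm.~7]{Rioul} for $\alpha>\frac13$ and by Bobkov, Marsiglietti and Melbourne~\cite[Prop.~3.1]{BMM} for $1\leq\alpha\leq\infty$. The factor $A_\alpha$ cannot be lowered, and no such bound exists for $\alpha\leq\frac13$~\cite{Rioul}. What, then, is the smallest constant $c=c_\alpha$ for which~\eqref{main} holds for all integer-valued $X$? A deterministic $X$ shows that $c_\alpha\geq1/A_\alpha$. This matches $\frac1{12}$ only for $\alpha=\infty$.

Two ways of going below $\frac1{12}$ are known, and each has a cost. Rioul~\cite[Thm.~10]{Rioul} used Poisson summation to prove
\begin{equation}\label{rioul-poisson}
H(X)<\tfrac12\ln(2\pi e\sigma^2)+\frac{2}{e^{2\pi^2\sigma^2}-1},
\end{equation}
with analogs for some orders $\alpha<1$. These bounds beat any fixed $c>0$ when $\sigma$ is large, but they diverge as $\sigma\to0$. Bobkov, Marsiglietti and Melbourne asked whether the value $1$ at $\sigma=0$ can be reached by enlarging the coefficient of the variance, and obtained~\cite[Prop.~3.3]{BMM}
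\begin{equation}\label{bmm}
N_\alpha(X)\leq1+\frac{4(3\alpha-1)}{\alpha-1}\,\sigma^2\qquad(\alpha>1).
\end{equation}
This is the estimate used in the recent reverse entropy power inequality of~\cite{AAM}.

This paper determines $c_\alpha$ for all $\alpha>\frac13$. Let $\alpha_0\approx1.1418$ be the order at which $A_\alpha=\frac{2\alpha}{\alpha-1}$. For $\alpha\geq\alpha_0$ the coefficient of the variance need not be enlarged at all (Theorem~\ref{thm-high} below):
\begin{equation}\label{ideal}
N_\alpha(X)\leq1+A_\alpha\sigma^2,
\end{equation}
that is, $c_\alpha=1/A_\alpha$. For the collision entropy, for example,
\begin{equation}
N_2(X)\leq1+\tfrac{125}{9}\sigma^2
\end{equation}
replaces both $\frac{125}{108}+\frac{125}9\sigma^2$ and $1+20\sigma^2$. More generally, the optimal form of~\eqref{bmm} for every $\alpha>1$ is (Theorem~\ref{thm-slope} below)
\begin{equation}\label{slope}
N_\alpha(X)\leq1+\max\Bigl(A_\alpha,\frac{2\alpha}{\alpha-1}\Bigr)\sigma^2 .
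\end{equation}

For $\frac13<\alpha<\alpha_0$, inequality~\eqref{ideal} is false. Here $c_\alpha$ is the maximum of an explicit function of one variable, and the extremal distribution is unique up to translation (Theorem~\ref{thm-low} below). Shannon's entropy misses~\eqref{ideal} narrowly. The optimal inequality is
\begin{equation}\label{shannon}
e^{2H(X)}\leq2\pi e\,\sigma^2+1.00081\ldots,
\end{equation}
so that~\eqref{massey} remains true with $\frac1{17}$ in place of $\frac1{12}$.

The method also applies to guessing. Rioul's improvement $G(X)>e^{H(X)-1}+\frac12$ of Massey's guessing inequality~\cite{Massey94} has optimal constants~\cite{TCRP}, but his bounds on the other guessing moments~\cite[Thms.~14, 15]{Rioul} have no additive term. We find the optimal additive term for the second moment and $\frac12\leq\alpha\leq2$, e.g.,
\begin{equation}\label{guess-shannon}
\sqrt{G_2(X|Y)}>\sqrt{\frac{2}{\pi e}}\;e^{H(X|Y)}+\frac1{\sqrt{2\pi}}
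\end{equation}
(Theorem~\ref{thm-guess} below).

Several ingredients come from earlier work. We start from Rioul's mixed discrete-continuous inequalities~\cite[Thms.~5, 6]{Rioul}, whose equality case for $\alpha=1$ is the maximum entropy property of the discrete Gaussian~\cite{Kemp}. For $\alpha=\frac12$, \eqref{main} is an inequality of Carlson type, and our reduction to a lattice sum amounts to the Green's function method of~\cite{IZ,ILLZ}. For $\alpha>1$ the lattice sums are Riesz means of the spectrum of a circle. For the first Riesz mean, the sharp shift $\frac1{12}$ is in~\cite[Sec.~5]{BLPS}. Integration in the manner of Aizenman and Lieb~\cite{AL} carries that shift to higher orders, but does not lower it. Lowering it is the main task here.

Section~\ref{sec-general} turns~\eqref{main} into a comparison between a sum and an integral, and Section~\ref{sec-tech} gives the two estimates on which the proofs rest. The orders above and below $\alpha_0$ are treated in Sections~\ref{sec-high} and~\ref{sec-low}. Section~\ref{sec-guess} deals with guessing, and Section~\ref{sec-concl} lists some open questions.

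\section{General Approach to the Optimal Constant}\label{sec-general}

\subsection{The Continuous Constant and the Critical Order}

Throughout, $\frac13<\alpha\leq\infty$ and $s=\frac{\alpha}{\alpha-1}$. Thus $s\geq1$ if $\alpha>1$, and $s<-\frac12$ if $\alpha<1$. Formulas for $\alpha=1$ are understood as limits as $|s|\to\infty$. Define the nonincreasing function
\begin{equation}
e_s(u)\triangleq(1-u/s)_+^s,\qquad e_\infty(u)=e^{-u},
\end{equation}
where $0^s=+\infty$ for $s<0$. The $\alpha$-Gaussian densities are the translates and dilates of the density proportional to $e_s(x^2)^{1/\alpha}$. They maximize the differential entropy $h_\alpha$ for a given variance, and the value in~\cite[Cor.~1]{Rioul} can be written
\begin{equation}\label{A}
A_\alpha=2I_s^2\Bigl(1+\frac1{2s}\Bigr)^{2s+1},\qquad I_s\triangleq\int_\R e_s(x^2)\d x .
\end{equation}
For $s\geq1$ one has $I_s=\sqrt s\,L_s$, where
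\begin{equation}
L_r\triangleq\int_{-1}^1(1-x^2)^r\d x=\frac{\sqrt\pi\,\Gamma(r+1)}{\Gamma(r+\frac32)} .
\end{equation}

\begin{lemma}\label{lem-A}
Consider $A_\alpha$ as a function of $s\geq1$.
\begin{enumerate}
\item[(i)] It increases from $12$ to $2\pi e$, and $\ln\frac{A_\alpha}{12}\leq0.251(s-1)$.
\item[(ii)] The ratio $A_\alpha/(2s)$ is strictly decreasing and equals $1$ at a point $s_0\in(8,8.1)$.
\item[(iii)] For $0\leq a\leq\frac12$, $L_r\sqrt{r+a}$ increases with $r>0$ to $\sqrt\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app-A}.
\end{proof}

The critical order is $\alpha_0\triangleq\frac{s_0}{s_0-1}$. Numerically, $s_0\approx8.050$.

\subsection{Equivalence with a Sum-Integral Inequality}

We use Gibbs' inequality in the following form (compare~\cite[Thms.~5, 6]{Rioul}).

\begin{lemma}\label{lem-gibbs}
Let $X$ have distribution $p$ on a countable set. Let $T\geq0$ satisfy $\E\,T(X)<\infty$ and $0<\Sigma<\infty$, where $\Sigma=\sum_ke_s(T(k))$. Then
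\begin{equation}\label{gibbs}
e^{H_\alpha(X)}\,e_s\bigl(\E\,T(X)\bigr)\leq\Sigma .
\end{equation}
Equality holds if $p\propto e_s(T)^{1/\alpha}$, and only then if $\alpha<\infty$. For $\alpha=\infty$ this $p$ means the uniform distribution on $\{T<1\}$.
\end{lemma}
\begin{proof}
We have $\|p\|_\alpha^s=e^{-H_\alpha(X)}$. For $s\geq1$, H\"older's inequality gives
\begin{equation}\label{holder}
1-\tfrac1s\E\,T(X)\leq\sum_kp(k)\bigl(1-\tfrac1sT(k)\bigr)_+\leq\|p\|_\alpha\Sigma^{1/s}.
\end{equation}
For $s<0$ the first step is an equality and the second is reversed. In both cases, raise to the power $s$. The equality condition is that of H\"older's inequality. For $\alpha=1$, \eqref{gibbs} is the usual inequality $H(X)\leq\E\,T(X)+\ln\Sigma$.
\end{proof}

For $\lambda>0$, $\mu\in\R$ and $c\geq0$, set
\begin{align}
\Theta(\lambda,\mu)&\triangleq\sum_{k\in\Z}e_s\bigl(\lambda(k-\mu)^2\bigr),\\
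V(\lambda,c)&\triangleq\int_\R e_s\bigl(\lambda(x^2-c)\bigr)\d x=\frac{I_s}{\sqrt\lambda}\Bigl(1+\frac{\lambda c}{s}\Bigr)^{s+\frac12}.\label{V}
\end{align}
If $s<0$ and $\lambda c\geq|s|$, the integral is $+\infty$. When $\Theta(\lambda,\mu)>0$, let $X_{\lambda,\mu}$ be the \emph{discrete $\alpha$-Gaussian} variable with
\begin{equation}
\P(X_{\lambda,\mu}=k)\propto e_s\bigl(\lambda(k-\mu)^2\bigr)^{1/\alpha}\qquad(k\in\Z).
\end{equation}
Its variance is finite because $\alpha>\frac13$.

\begin{proposition}\label{prop-dual}
Let $c>0$. Inequality~\eqref{main} holds for all integer-valued $X$ if and only if
\begin{equation}\label{dual}
\Theta(\lambda,\mu)\leq V(\lambda,c)
\end{equation}
for all $\lambda>0$ and $\mu\in\R$. More precisely:
\begin{enumerate}
\item[(a)] A given $X$ satisfies~\eqref{main} if~\eqref{dual} holds at
\begin{equation}\label{choice}
\mu=\E X,\qquad 1/\lambda=(2+1/s)\sigma^2+2c .
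\end{equation}
For $\alpha<\infty$, equality in~\eqref{main} then forces equality in~\eqref{dual} and $X\sim X_{\lambda,\mu}$.
\item[(b)] If $X_{\lambda,\mu}$ satisfies~\eqref{main}, then~\eqref{dual} holds at $(\lambda,\mu)$. Equality in~\eqref{dual} then forces equality in~\eqref{main}.
\end{enumerate}
\end{proposition}
\begin{proof}
When $V(\lambda,c)$ is finite, differentiation shows that $\sqrt{v+c}\;e_s(\lambda v)$ is maximal over $v\geq-c$ at the point where $1/\lambda=(2+1/s)v+2c$. Substituting this point and using~\eqref{A}, we get
\begin{equation}\label{legendre}
\sqrt{A_\alpha(v+c)}\;e_s(\lambda v)\leq V(\lambda,c),
\end{equation}
with equality there. In case~(a), Lemma~\ref{lem-gibbs} with $T(k)=\lambda(k-\mu)^2$ gives
\begin{align*}
e^{H_\alpha(X)}e_s(\lambda\sigma^2)&\leq\Theta(\lambda,\mu)\leq V(\lambda,c)\\
&=\sqrt{A_\alpha(\sigma^2+c)}\;e_s(\lambda\sigma^2),
\end{align*}
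and $e_s(\lambda\sigma^2)>0$. In case~(b), for $X=X_{\lambda,\mu}$,
\begin{align*}
\Theta(\lambda,\mu)&=e^{H_\alpha(X)}e_s\bigl(\lambda\E(X-\mu)^2\bigr)\\
&\leq\sqrt{A_\alpha(\sigma^2+c)}\;e_s(\lambda\sigma^2)\leq V(\lambda,c).
\end{align*}
The equality statements follow from these two chains.
\end{proof}

\subsection{Riesz Means and Monotonicity in the Order}

For fixed $\mu$ and $c$, and for $r>0$, $z\in\R$, define
\begin{align}
S_r(z)&\triangleq\sum_{k\in\Z}\bigl(z-(k-\mu)^2\bigr)_+^r,\\
W_r(z)&\triangleq\int_\R(z-x^2)_+^r\d x=L_r\,z_+^{r+\frac12},\\
D_r(z)&\triangleq W_r(z+c)-S_r(z).
\end{align}
For $s\geq1$ and $z=s/\lambda$ we have $\Theta=z^{-s}S_s(z)$ and $V=z^{-s}W_s(z+c)$. Hence~\eqref{dual} reads $D_s(z)\geq0$. This inequality is trivially true for $z\leq0$. Euler's beta integral, applied to each term, gives for $q>r$
\begin{equation}\label{riesz}
D_q(z)=\frac{\Gamma(q+1)}{\Gamma(r+1)\Gamma(q-r)}\int_{-c}^z(z-y)^{q-r-1}D_r(y)\d y .
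\end{equation}
In particular, $D_{r+1}'=(r+1)D_r$.

\begin{proposition}\label{prop-mono}
The constant $c_\alpha$ is nondecreasing in $\alpha$, and $c_\infty=\frac1{12}$.
\end{proposition}
\begin{proof}
By Jensen's inequality, $(z-a^2)_+\leq\int_{a-1/2}^{a+1/2}(z+\frac1{12}-x^2)_+\d x$. Summing over $a\in\Z-\mu$ gives $D_1\geq0$ for $c=\frac1{12}=1/A_\infty$. This recovers the known value of $c_\infty$.

It remains to show that the validity of~\eqref{dual} for all $\lambda,\mu$ passes to smaller orders. Between two orders $>1$ this follows from~\eqref{riesz}. To reach $\alpha=1$, integrate $D_s(z)\geq0$ against $e^{-\lambda z}$ over $\R$. Finally, for $u>-1$ and $0<q<r$,
\begin{equation}\label{mixture}
(1+u)^{-q}=\E\,e^{-uU}=\E\,(1+uB)^{-r},
\end{equation}
where $U\sim\mathrm{Gamma}(q)$ and $B\sim\mathrm{Beta}(q,r-q)$. These identities lead from $s=\infty$, and from $s=-r$, to $s=-q$.
\end{proof}

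\begin{example}\label{ex-tests}
Two families of distributions limit what can be proved.

\emph{a) Large variance.} Let $X$ be the integer nearest to an $\alpha$-Gaussian variable $\mathcal X$ of variance $\sigma_{\mathcal X}^2$. Jensen's inequality on each unit interval gives $H_\alpha(X)\geq h_\alpha(\mathcal X)$. Thus $N_\alpha(X)\geq A_\alpha\sigma_{\mathcal X}^2$, while $\sigma\leq\sigma_{\mathcal X}+\frac12$. No affine upper bound on $N_\alpha$ in terms of $\sigma^2$ can therefore have slope less than $A_\alpha$.

\emph{b) Small variance.} Let $\P(X=1)=\P(X=-1)=\eps/2$ and $\P(X=0)=1-\eps$. Then $X$ has mean zero and variance $\eps$. For $\alpha>1$, $(N_\alpha(X)-1)/\eps\to2s$ as $\eps\to0$. For $\alpha\leq1$ the limit is $+\infty$, since $N_\alpha$ is nonincreasing in $\alpha$. By Lemma~\ref{lem-A}(ii), this family violates~\eqref{ideal} for every $\alpha<\alpha_0$.
\end{example}

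\section{Bounding Techniques for Riesz Means}\label{sec-tech}

\subsection{Poisson Summation for $z\geq1$}

\begin{lemma}\label{lem-poisson}
For $2\leq r\leq4$, $z\geq1$ and any $\mu$,
\begin{equation}\label{poisson}
|S_r(z)-W_r(z)|\leq\eps_r\,z^{\frac{1-r}2}\,W_r'(z),
\end{equation}
where $\eps_r<0.061$ on $[2,3]$, $\eps_r<0.054$ on $[3,4]$, and $\eps_3<0.046$. Consequently,
\begin{equation}\label{poisson-D}
D_r(z)\geq\bigl(c-\eps_rz^{\frac{1-r}2}\bigr)W_r'(z).
\end{equation}
\end{lemma}
\begin{proof}
Put $R=\sqrt z$ and $\nu=r+\frac12$. The Fourier transform of $(z-x^2)_+^r$ at an integer $m\geq1$ is
\[
\sqrt\pi\,\Gamma(r+1)\Bigl(\frac R{\pi m}\Bigr)^{\nu}J_\nu(2\pi mR).
\]
The Bessel function satisfies $J_\nu(x)^2\leq\frac2\pi(x^2-\nu^2)^{-1/2}$ for $x>\nu\geq\frac12$~\cite[\S\,13.74]{Watson}. Since $2\pi mR\geq2\pi>\nu$, the transform has modulus at most $\theta\,\Gamma(r+1)R^r(\pi m)^{-r-1}$, where $\theta=(1-\frac{\nu^2}{4\pi^2})^{-1/4}$. Also $W_r'(z)=\sqrt\pi\,\Gamma(r+1)R^{2r-1}/\Gamma(\nu)$. Poisson's formula then gives~\eqref{poisson} with
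\[
\eps_r=2\theta\,\Gamma(r+\tfrac12)\,\zeta(r+1)\,\pi^{-r-\frac32}.
\]
Each factor is log-convex in $r$, so the stated bounds follow from $\eps_2=0.0607\ldots$, $\eps_3=0.0457\ldots$ and $\eps_4=0.0532\ldots$. Inequality~\eqref{poisson-D} follows from the convexity of $W_r$.
\end{proof}

\subsection{Two-Term Estimates for $z\leq1$}

When $z\leq1$, at most two consecutive integers contribute to $S_r(z)$.

\begin{lemma}\label{lem-two}
For any $\mu$, one has $S_2(1)\leq\frac98$, and $S_r(z)\leq z^r$ for $r\geq3$ and $0<z\leq1$. Moreover, a Bernoulli variable $X$ satisfies $N_\alpha(X)\leq1+12\sigma^2$ for all $\alpha\geq\frac32$.
\end{lemma}
\begin{proof}
Take $\mu\in[0,1]$ and let $v=\mu(1-\mu)\leq\frac14$. The numbers $1-\mu^2$ and $1-(1-\mu)^2$ have sum $1+2v$ and product $2v+v^2$. Hence
\[
S_2(1)=1+2v^2\leq\tfrac98,\qquad S_3(1)=1-3v^2+2v^3\leq1 .
\]
Since $z^{-r}S_r(z)$ is nondecreasing in $z$ and nonincreasing in $r$, the second claim follows.

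For a Bernoulli variable, $N_\alpha\leq N_{3/2}=(1-3\sigma^2+2\sigma^3)^{-2}$ with $0\leq\sigma\leq\frac12$. The function $(1-3\sigma^2+2\sigma^3)^2(1+12\sigma^2)$ equals $1$ at both endpoints. Its derivative has the sign of $1+2\sigma-16\sigma^2$, which is positive and then negative. The function is therefore at least $1$.
\end{proof}

\section{Optimal Inequalities Above the Critical Order}\label{sec-high}

\subsection{The Optimal Additive Constant}

\begin{theorem}\label{thm-high}
Let $\alpha_0\leq\alpha\leq\infty$. Every integer-valued $X$ of finite variance $\sigma^2$ satisfies
\begin{equation}
H_\alpha(X)\leq\tfrac12\ln(1+A_\alpha\sigma^2).
\end{equation}
Thus $c_\alpha=1/A_\alpha$. Neither $1$ nor $A_\alpha$ can be lowered, and the inequality fails for every $\frac13<\alpha<\alpha_0$.
\end{theorem}
\begin{proof}
The last sentence follows from deterministic $X$ and Example~\ref{ex-tests}. The case $s=1$ is in Proposition~\ref{prop-mono}. Let $1<s\leq s_0$ and $c=1/A_\alpha$. By Lemma~\ref{lem-A},
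\begin{equation}\label{c-range}
0.061<\tfrac1{16.2}<c\leq\tfrac1{2s}.
\end{equation}
We must show that $D_s(z)\geq0$ for all $z>0$ and all $\mu$. Note that~\eqref{legendre} with $v=0$ gives
\begin{equation}\label{v0}
W_s(z+c)\geq z^s .
\end{equation}

\emph{a) Case $z\leq1$.} If $s\geq3$, combine~\eqref{v0} with Lemma~\ref{lem-two}. If $s\leq3$, then $\alpha\geq\frac32$. Either $S_s(z)=0$, or $X_{s/z,\mu}$ is a translated Bernoulli variable. The latter satisfies~\eqref{ideal} by Lemma~\ref{lem-two}, because $A_\alpha\geq12$, and Proposition~\ref{prop-dual}(b) applies.

\emph{b) Case $z\geq1$ and $2\leq s\leq s_0$.} Write $s=r+n$ with $2\leq r<3$ and $n$ an integer. By~\eqref{poisson-D} and~\eqref{c-range}, $D_r\geq0$ on $[1,\infty)$. We raise the order one unit at a time, keeping $c$ fixed.

The function $\phi(q)=W_q(1+c)=\int(1+c-x^2)_+^q\d x$ is convex in $q>0$. By~\eqref{v0} and~\eqref{c-range},
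\[
\phi(s)\geq1,\qquad\frac{\phi(s-1)}{\phi(s)}=\frac{1+\frac1{2s}}{1+c}\geq1 .
\]
Hence $\phi(q)\geq1$ for each $q\in\{r+1,\ldots,s\}$. These orders are at least $3$, so Lemma~\ref{lem-two} gives $D_q(1)\geq\phi(q)-1\geq0$. Since $D_q'=qD_{q-1}$, induction on $q$ shows that $D_s\geq0$ on $[1,\infty)$.

\emph{c) Case $z\geq1$ and $1<s<2$.} Put $w=z+\frac1{12}$, and let $\bar D_r(z)=W_r(w)-S_r(z)$ be the difference $D_r$ for Massey's constant. We know that $\bar D_1\geq0$, so $\bar D_2$ is nondecreasing. We claim that
\begin{equation}\label{D2}
\bar D_2(z)\geq0.088\,w^{3/2}\qquad(z\geq1).
\end{equation}
For $z\leq\frac32$ we have $w^{3/2}<2$, and by Lemma~\ref{lem-two},
\[
\bar D_2(z)\geq\bar D_2(1)\geq\tfrac{16}{15}\bigl(\tfrac{13}{12}\bigr)^{5/2}-\tfrac98>0.177 .
\]
For $z\geq\frac32$, the convexity of $W_2'(z)=\frac83z^{3/2}$ and~\eqref{poisson} give
\begin{align*}
\bar D_2(z)&\geq\tfrac29\bigl(z+\tfrac1{24}\bigr)^{3/2}-0.163\,z\\
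&\geq\Bigl(\tfrac29\bigl(\tfrac{37}{38}\bigr)^{3/2}-0.163\cdot0.753\Bigr)w^{3/2}>0.09\,w^{3/2}.
\end{align*}
Here we used that $z/w^{3/2}$ decreases on this range and is less than $0.753$ at $z=\frac32$. This proves~\eqref{D2}.

Now apply~\eqref{riesz} to $\bar D$ with $r=1$ and $q=s$. Since $(z-y)^{s-2}\geq w^{s-2}$ in the integral,
\[
\bar D_s(z)\geq\tfrac{s(s-1)}2\,w^{s-2}\bar D_2(z)\geq0.044\,s(s-1)\,w^{s-\frac12}.
\]
On the other hand, Lemma~\ref{lem-A}(i) gives $0\leq\frac1{12}-c\leq\frac1{12}\ln\frac{A_\alpha}{12}\leq0.021(s-1)$. Also $W_s'(w)=sL_{s-1}w^{s-\frac12}$ with $L_{s-1}\leq2$. By convexity,
\[
W_s(w)-W_s(z+c)\leq0.042\,s(s-1)\,w^{s-\frac12}.
\]
Subtracting the two estimates yields $D_s(z)>0$.
\end{proof}

\begin{example}
For every integer-valued $X$,
\begin{align}
H_2(X)&\leq\tfrac12\ln\bigl(1+\tfrac{125}9\sigma^2\bigr),\\
H_3(X)&\leq\tfrac12\ln\bigl(1+\tfrac43\pi^2\sigma^2\bigr).
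\end{align}
The first inequality says that two independent copies of $X$ coincide with probability at least $3/\sqrt{9+125\sigma^2}$.
\end{example}

\subsection{The Optimal Coefficient of the Variance}

The endpoint $\alpha=\alpha_0$ of Theorem~\ref{thm-high} is enough to settle the question of~\cite{BMM} for all the remaining orders.

\begin{theorem}\label{thm-slope}
For $1<\alpha\leq\infty$, the smallest $K$ such that $N_\alpha(X)\leq1+K\sigma^2$ for all integer-valued $X$ is
\begin{equation}
K_\alpha=\begin{cases}\dfrac{2\alpha}{\alpha-1}&\text{for $1<\alpha\leq\alpha_0$;}\\[2ex] A_\alpha&\text{for $\alpha\geq\alpha_0$.}\end{cases}
\end{equation}
For $\alpha\leq1$ there is no such $K$.
\end{theorem}
\begin{proof}
By Example~\ref{ex-tests} and Theorem~\ref{thm-high}, we need only prove $N_\alpha(X)\leq1+2s\sigma^2$ for $s>s_0$. For $z\geq1$, the quantity
\[
f_r(z)=z^{-r}\Bigl(\frac{2rz+1}{2r+1}\Bigr)^{r+\frac12}=\exp\int_1^z\frac{(y-1)\d y}{y(2y+1/r)}
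\]
is nondecreasing in $r$. The definition of $s_0$ gives $L_{s_0}=(1+\frac1{2s_0})^{-s_0-\frac12}$, so $f_{s_0}(z)=z^{-s_0}W_{s_0}(z+\frac1{2s_0})$. By Theorem~\ref{thm-high} at $\alpha_0$, in the form~\eqref{dual},
\[
z^{-s}S_s(z)\leq z^{-s_0}S_{s_0}(z)\leq f_{s_0}(z)\leq f_s(z).
\]
Take $z=1+(2s+1)\sigma^2$ and $\mu=\E X$. Lemma~\ref{lem-gibbs} with $T(k)=s(k-\mu)^2/z$ then gives
\[
e^{H_\alpha(X)}(1+2s\sigma^2)^s\leq S_s(z)\leq(1+2s\sigma^2)^{s+\frac12}.\qedhere
\]
\end{proof}

\begin{remark}
The coefficient in~\eqref{bmm} equals $8s+4$. It exceeds $K_\alpha$ for every finite $\alpha>1$, and by a factor of more than $4$ when $\alpha\leq\alpha_0$.
\end{remark}

\section{Optimal Inequalities Below the Critical Order}\label{sec-low}

Let $Z(\lambda)=\sqrt\lambda\,\Theta(\lambda,0)/I_s$. Solving $\Theta(\lambda,0)=V(\lambda,c)$ for $c$ in~\eqref{V} defines
\begin{equation}\label{C}
C_\alpha(\lambda)\triangleq
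\begin{cases}
\dfrac s\lambda\Bigl(Z(\lambda)^{\frac2{2s+1}}-1\Bigr)&\text{for $\alpha\neq1$;}\\[2ex]
\dfrac1\lambda\ln Z(\lambda)&\text{for $\alpha=1$.}
\end{cases}
\end{equation}
Thus~\eqref{dual} holds at $(\lambda,0)$ if and only if $C_\alpha(\lambda)\leq c$. In particular, $C_\alpha(\lambda)\leq c_\alpha\leq\frac1{12}$.

\begin{lemma}\label{lem-unique}
Let $\frac13<\alpha<\alpha_0$.
\begin{enumerate}
\item[(i)] $c_\alpha>0.039$.
\item[(ii)] $C_\alpha(\lambda)\to0$ as $\lambda\to0$ and as $\lambda\to\infty$.
\item[(iii)] If $C_\alpha'(\lambda_*)=0$ and $C_\alpha(\lambda_*)>\max(0.039,1/A_\alpha)$, then $C_\alpha(\lambda)<C_\alpha(\lambda_*)$ for all $\lambda\neq\lambda_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app-unique}.
\end{proof}

\begin{theorem}\label{thm-low}
For $\frac13<\alpha<\alpha_0$, the optimal constant in~\eqref{main} is
\begin{equation}
c_\alpha=\max_{\lambda>0}C_\alpha(\lambda)>\frac1{A_\alpha}.
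\end{equation}
The maximum is attained at a single point $\lambda_\alpha$. Equality holds in~\eqref{main} with $c=c_\alpha$ if and only if $X$ is distributed as an integer translate of $X_{\lambda_\alpha,0}$.
\end{theorem}
\begin{proof}
Let $c=\sup_\lambda C_\alpha(\lambda)\leq c_\alpha$. It is positive, because $Z(\lambda)>1$ for large $\lambda$. By Proposition~\ref{prop-dual}(a), \eqref{main} holds with this $c$ for every $X$ of mean zero. Example~\ref{ex-tests}b) then shows that $c>1/A_\alpha$.

Now let $X$ have a noninteger mean. After an integer translation, $0<|\mu|\leq\frac12$. With $\lambda$ given by~\eqref{choice}, we prove that
\begin{equation}\label{strict}
\Theta(\lambda,\mu)<V(\lambda,c).
\end{equation}

\emph{a) Case $\alpha\leq1$.} For $a>0$, Poisson's formula
\begin{equation}\label{theta}
\sum_{k\in\Z}e^{-a(k-\mu)^2}=\sqrt{\frac\pi a}\sum_{m\in\Z}e^{-\pi^2m^2/a}\cos2\pi m\mu
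\end{equation}
shows that the left side is maximal exactly at integer $\mu$. By~\eqref{mixture}, the same is true of $\Theta(\lambda,\mu)$. Hence $\Theta(\lambda,\mu)<\Theta(\lambda,0)\leq V(\lambda,c)$.

In the two remaining cases $1<\alpha<\alpha_0$, so that $s>8$ and $c>\frac1{2\pi e}>0.058$.

\emph{b) Case $\lambda\leq4$.} It suffices to show that $D_r>0$ on $[\max(1,\frac r4),\infty)$ for every $r\geq3$. For $r\leq4$ this follows from~\eqref{poisson-D}. For $r>4$, since $D_r'=rD_{r-1}$, it follows by induction once $D_r(\frac r4)>0$ is known. At $z=\frac r4$, by~\eqref{theta},
\[
z^{-r}S_r(z)\leq\sum_ke^{-4(k-\mu)^2}\leq\sum_ke^{-4k^2}<1.04 .
\]
At the same point,
\[
z^{-r}W_r(z+c)\geq\tfrac12L_r\sqrt{r+0.232}\,\Bigl(1+\frac{0.232}r\Bigr)^r .
\]
The right side increases with $r$ by Lemma~\ref{lem-A}(iii). At $r=4$ it equals $\frac{256}{315}(1.058)^{9/2}>1.047$. Hence $D_r(\frac r4)>0$.

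\emph{c) Case $\lambda>4$.} By~\eqref{choice}, $\sigma^2<\frac18-c<0.067$. Since $X$ is integer-valued, $\E X^2\geq|\mu|$, that is, $\sigma^2\geq|\mu|(1-|\mu|)$. Therefore $|\mu|<0.08$. Let $f(x)=e_s(\lambda x^2)$. Then
\[
f(0)-f(\mu)\geq1-e^{-4\mu^2}\geq3.9\,\mu^2 .
\]
For $x\geq0.92$, put $u=\lambda x^2\geq4x^2>3$. Then
\begin{align*}
f''(x)&=\frac{2u}{x^2}\Bigl(\bigl(2-\tfrac1s\bigr)u-1\Bigr)\Bigl(1-\frac us\Bigr)_+^{s-2}\\
&\leq\frac{2u(2u-1)e^{-3u/4}}{x^2}\leq8(8x^2-1)e^{-3x^2},
\end{align*}
because $s>8$ and $u(2u-1)e^{-3u/4}$ decreases for $u\geq3$. The last bound decreases in $x$. Its value at $0.92$ is less than $3.65$, and its values at $1.92,2.92,\ldots$ add up to less than $0.01$. Consequently,
\[
\sum_{k\geq1}\bigl(f(k+\mu)+f(k-\mu)-2f(k)\bigr)\leq3.7\,\mu^2 .
\]
Thus $\Theta(\lambda,\mu)\leq\Theta(\lambda,0)-0.2\mu^2$, which gives~\eqref{strict}.

By Proposition~\ref{prop-dual}(a), \eqref{main} now holds for every $X$, so $c=c_\alpha$. By Lemma~\ref{lem-unique}, the supremum of $C_\alpha$ is attained at exactly one point $\lambda_\alpha$. By Proposition~\ref{prop-dual}(b), $X_{\lambda_\alpha,0}$ gives equality. Conversely, if $X$ gives equality, its mean is an integer by~\eqref{strict}, and we may take it to be $0$. Proposition~\ref{prop-dual}(a) then gives $X\sim X_{\lambda,0}$ with $C_\alpha(\lambda)=c_\alpha$.
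\end{proof}

\begin{remark}
By Lemma~\ref{lem-unique}(iii), evaluating $c_\alpha$ requires no global search. It is enough to find one local maximum of $C_\alpha$ above $\max(0.039,1/A_\alpha)$.
\end{remark}

\begin{example}
For Shannon's entropy,
\begin{equation}
c_1=\max_{\lambda>0}\frac1\lambda\ln\Bigl(\sqrt{\frac\lambda\pi}\sum_{k\in\Z}e^{-\lambda k^2}\Bigr).
\end{equation}
Numerically, $\lambda_1\approx8.47$ and $c_1=0.058597\ldots$, which gives~\eqref{shannon}. The extremal variable is almost deterministic: it takes each of the values $\pm1$ with probability about $2.1\cdot10^{-4}$. By Proposition~\ref{prop-mono}, \eqref{main} holds with $c=\frac1{17}$ for all $\frac13<\alpha\leq1$.
\end{example}

\begin{example}
For $\alpha=\frac12$ one has $Z(\lambda)=\coth(\pi/\sqrt\lambda)$. Hence $c_{1/2}=\Lambda^2/\pi^2=0.04450\ldots$, where $\Lambda=\max_{x>0}\frac x{\cosh x}=0.66274\ldots$ is the Laplace limit. The optimal inequality is
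\begin{equation}
H_{\frac12}(X)\leq\tfrac12\ln\bigl(4\pi^2\sigma^2+4\Lambda^2\bigr).
\end{equation}
\end{example}

\section{Application to Guessing}\label{sec-guess}

Let $X$ be any discrete secret and $Y$ some side information. Given $Y$, the values of $X$ are tried in order of decreasing conditional probability. The second guessing moment $G_2(X|Y)$ is the expected square of the number of trials~\cite{Arikan}. Arimoto's conditional entropy is defined by $e^{-H_\alpha(X|Y)/s}=\E\|p_{X|Y}\|_\alpha$.

In our notation, Rioul's bound~\cite[Thms.~14, 15]{Rioul} is $\sqrt{G_2(X|Y)}>2e^{H_\alpha(X|Y)}/\sqrt{A_\alpha}$. For finite alphabets, B\'eguinot and Rioul~\cite{BR} later described the exact lower boundary as a parametric curve involving sums over the alphabet. The next theorem gives the sharp affine bound, which does not depend on the alphabet.

\begin{theorem}\label{thm-guess}
Let $\frac12\leq\alpha\leq2$ and $b=(1+\frac1{2s})^s$, so that $b=\sqrt e$ for $\alpha=1$. If $G_2(X|Y)$ is finite, then
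\begin{equation}\label{guess}
\sqrt{G_2(X|Y)}>\frac{2e^{H_\alpha(X|Y)}+b}{\sqrt{A_\alpha}} .
\end{equation}
The difference between the two sides tends to $0$ along a family of distributions whose entropy tends to infinity.
\end{theorem}
\begin{proof}
Write $\Theta=\Theta(\lambda,0)$ and $V=V(\lambda,0)=I_s/\sqrt\lambda$.

\emph{a) An estimate of $\Theta-V$.} For $\mu=0$ and all $z>0$,
\[
|S_2(z)-W_2(z)|\leq0.164\,z,\quad|S_3(z)-W_3(z)|\leq0.18\,z^2 .
\]
For $z\geq1$ this follows from~\eqref{poisson}. For $z\leq1$ it follows from $S_r(z)=z^r$ and $-\frac1{15}\leq z-L_rz^{3/2}\leq\frac4{27L_r^2}$, for $r=2,3$.

Take $r=2$ if $\alpha\geq1$, and $r=3$ if $\alpha<1$. By Taylor's formula, $e_s(\lambda u)=\int_0^\infty(z-u)_+^r\,\varpi(\mathrm{d}z)$ for $u\geq0$, with a positive measure $\varpi$ (a point mass if $s=2$). Differentiating at $u=0$ gives $r\int z^{r-1}\varpi(\mathrm{d}z)=\lambda$. Therefore
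\begin{equation}\label{err}
|\Theta-V|\leq\beta\lambda,
\end{equation}
where $\beta=0.082$ if $\alpha\geq1$ and $\beta=0.06$ if $\alpha<1$.

\emph{b) Choice of $\lambda$.} Let $\omega=\frac s{2s+1}\in[\frac25,1]$, $t=1-2\omega$, and $m_0=\sqrt{A_\alpha}/b=I_s/\sqrt\omega$. If $\alpha\geq1$, then $\omega\leq\frac12$, and $m_0=L_s\sqrt{2s+1}\in[2.38,2.51]$ by Lemma~\ref{lem-A}(iii). If $\alpha<1$, put $\eta=-s-\frac12\geq\frac12$. Then
\[
m_0^2=2\pi\,\Gamma(\eta)\Gamma(\eta+1)/\Gamma(\eta+\tfrac12)^2 .
\]
This decreases from $\pi^2$ to $2\pi$, because $\Gamma'/\Gamma$ is concave. So $m_0\in[2.5,\pi]$.

Let $g=\sqrt{G_2(X|Y)}\geq1$, $m=m_0g$ and $\tau=\frac1{m-1}\in(0,1)$. Choose $\lambda=\frac{\omega(1+\tau)}{(1+t\tau)g^2}$. Substitution gives
\begin{align*}
b\,e_s(\lambda g^2)&=(1+t\tau)^{-\omega/t},\\
V^2&=(1+\tau)(1+t\tau)/\tau^2=m(m-2\omega).
\end{align*}

\emph{c) Proof of~\eqref{guess}.} Put $\ell=\lambda/\omega=m_0^2/V^2\leq m_0/(m_0-2\omega)$. Thus $\ell\leq1.73$ if $\alpha\geq1$, and $\ell\leq5$ if $\alpha<1$. By~\eqref{err} and $\omega\leq1$,
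\[
(\Theta^2-V^2)/\omega\leq2\beta m_0\sqrt\ell+\beta^2\ell^2 .
\]
The right side is less than $0.57$ in the first case and less than $0.94$ in the second. Hence $\Theta^2<V^2+\omega$. Appendix~\ref{app-elem} shows that
\begin{equation}\label{elem}
(1+\tau)(1+t\tau)+\omega\tau^2\leq\bigl(\tau+(1+t\tau)^{-\omega/t}\bigr)^2 .
\end{equation}
Dividing by $\tau^2$, we conclude that $\Theta<1+(m-1)\,b\,e_s(\lambda g^2)$.

Apply Lemma~\ref{lem-gibbs} to the number of trials given $Y=y$, with $T(k)=\lambda k^2$ on $k\geq1$. Inequality~\eqref{holder} and its counterparts for $\alpha\leq1$ can be averaged over $Y$, as in~\cite{BR}. The result is
\begin{equation}\label{gibbs-guess}
2e^{H_\alpha(X|Y)}e_s(\lambda g^2)\leq\Theta-1 .
\end{equation}
So $2e^{H_\alpha(X|Y)}<(m-1)b=\sqrt{A_\alpha}\,g-b$, which is~\eqref{guess}.

\emph{d) Sharpness.} Let $Y$ be constant and $\P(X=k)\propto e_s(\lambda k^2)^{1/\alpha}$ for $k\geq1$, where $\lambda$ is now a free parameter. Then~\eqref{gibbs-guess} is an equality. By~\eqref{legendre} with $c=0$ and by~\eqref{err},
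\[
\sqrt{A_\alpha}\,g-2e^{H_\alpha(X)}\leq\frac{V-\Theta+1}{e_s(\lambda g^2)}\leq\frac{1+\beta\lambda}{e_s(\lambda g^2)} .
\]
As $\lambda\to0$, convergence of Riemann sums shows that $\lambda g^2$ tends to the variance of the density proportional to $e_s(x^2)^{1/\alpha}$, which is $\omega$. The right side therefore tends to $1/e_s(\omega)=b$.
\end{proof}

\begin{example}
Besides~\eqref{guess-shannon}, we obtain
\begin{align}
\sqrt{G_2(X|Y)}&>\frac6{5\sqrt5}\,e^{H_2(X|Y)}+\frac{3\sqrt5}{16},\\
\sqrt{G_2(X|Y)}&>\frac1\pi\bigl(e^{H_{1/2}(X|Y)}+1\bigr).\label{carlson}
\end{align}
Without side information, the endpoint case~\eqref{carlson} is known. It is the sharp refinement of Carlson's inequality due to Ilyin and Zelik~\cite{IZ}, applied to the square roots of the ordered probabilities.
\end{example}

\begin{remark}
Some restriction on $\alpha$ is needed. For $\alpha=\infty$ and deterministic $X$, \eqref{guess} would read $\sqrt{12}>\frac72$, which is false. We do not claim that $[\frac12,2]$ is the largest possible range.
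\end{remark}

\section{Conclusion}\label{sec-concl}

The constant $\frac1{12}$ produced by uniform dithering is optimal only for the min-entropy. For $\alpha\geq\alpha_0$, the optimal constant is the one forced by deterministic variables. Below $\alpha_0$, a small perturbation of a deterministic variable gains entropy power faster than $A_\alpha$ times its variance, and a symmetric discrete $\alpha$-Gaussian becomes the extremal distribution. The same two regimes determine the optimal coefficient in the inequality of Bobkov, Marsiglietti and Melbourne.

For guessing, the picture is less complete. The exact range of orders in Theorem~\ref{thm-guess} remains to be found, as does the optimal additive constant for moments other than the first two.

\appendices

\section{Proof of Lemma~\ref{lem-A}}\label{app-A}

Let $\psi=\Gamma'/\Gamma$ and $F(s)=\ln A_\alpha$. From~\eqref{A},
\begin{align*}
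\tfrac12F'(s)&=\ln\bigl(1+\tfrac1{2s}\bigr)+\psi(s+1)-\psi(s+\tfrac32),\\
\tfrac12F''(s)&=\sum_{k\geq1}f(s+k)-\int_s^\infty f(x)\d x,
\end{align*}
where $f(x)=x^{-2}-(x+\frac12)^{-2}$ is decreasing. Hence $F''<0$. Since $F'(s)\to0$ as $s\to\infty$, we get
\[
0<F'(s)\leq F'(1)=2\ln6-\tfrac{10}3<0.251 .
\]
Together with $I_1=\frac43$ and $I_s\to\sqrt\pi$, this proves~(i).

Next, $A_\alpha/(2s)=L_s^2(1+\frac1{2s})^{2s+1}$ is a product of two positive, strictly decreasing functions. At $s=8$ one finds $A_\alpha=16.094\ldots>16$ and $F'(8)=0.0070\ldots$. By concavity, $A_\alpha<16.095\,e^{0.001}<16.2$ at $s=8.1$. This proves~(ii).

Finally, $\psi'(r+1)=\sum_{k\geq1}(r+k)^{-2}<1/(r+\frac12)$ by convexity. Therefore
\[
\frac{\mathrm{d}}{\mathrm{d}r}\ln L_r=\psi(r+1)-\psi(r+\tfrac32)>-\tfrac12\psi'(r+1)>-\frac1{2r+1},
\]
which proves~(iii).\hfill$\square$

\section{Proof of Lemma~\ref{lem-unique}}\label{app-unique}

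(i) By Proposition~\ref{prop-mono}, it is enough to bound the limit of $c_\alpha$ as $\alpha\downarrow\frac13$. Write $-s=r=\frac12+\eta$ and $\lambda=r/z$. Then~\eqref{C} becomes
\[
C_\alpha(\lambda)=z-\biggl(\frac{B(\frac12,\eta)}{\sum_{k\in\Z}(z+k^2)^{-r}}\biggr)^{1/\eta},
\]
where $B$ is the beta function. By convexity, the sum is at least $z^{-r}+2\zeta(2r)-2rz\,\zeta(2r+2)$. As $\eta\to0$, we have $2\zeta(2r)=\frac1\eta+2\gamma+o(1)$, with $\gamma$ Euler's constant, and $B(\frac12,\eta)=\frac1\eta+2\ln2+o(1)$. Taking $z=\frac19$ gives
\[
\lim_{\alpha\downarrow1/3}c_\alpha\geq\tfrac19-4e^{-2\gamma-3+\zeta(3)/9}=0.0393\ldots
\]

(ii) The function $e_s(x^2)$ has four integrable derivatives. Poisson's formula therefore gives $Z(\lambda)=1+O(\lambda^2)$, and so $C_\alpha(\lambda)=O(\lambda)$, as $\lambda\to0$. As $\lambda\to\infty$, $Z(\lambda)\sim\sqrt\lambda/I_s$, and~\eqref{C} again tends to $0$.

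(iii) We use a sign-change argument of the Karlin--Novikoff type~\cite{KN}. Take $\mu=0$ and $c=C_\alpha(\lambda_*)\in(0.039,\frac1{12}]$.

We first find the sign of $D_3$. It is positive on $(-c,0]$. For $y>0$, the function $\phi(y)=\frac{32}{35}(y+c)^{7/2}y^{-3}$ decreases up to $y=6c<1$ and then increases. On $(0,1]$, $D_3(y)=y^3(\phi(y)-1)$. On $[1,1.2]$,
\[
y^{-3}S_3(y)=1+2(1-1/y)^3<1.01<\phi(1)\leq\phi(y),
\]
so $D_3>0$ there. For $y\geq1.2$, $D_3>0$ by~\eqref{poisson-D}, since $0.046/1.2<c$. Thus $\{D_3<0\}$ is either empty or an interval $(y_1,y_2)$ with $0<y_1<y_2<1$.

If $s<0$ we may assume $\lambda c<|s|$, because $C_\alpha(\lambda)<|s|/\lambda$ always holds. Taylor's formula gives $e_s(\lambda u)=\frac{\lambda^4}6\int(y-u)_+^3e_s^{(4)}(\lambda y)\d y$ for $u\geq-c$. Here $e_s^{(4)}(\lambda y)$ is a positive constant times $\kappa_\lambda(y)=(1-\lambda y/s)_+^{s-4}$. Integrate over $u=x^2-c$ and sum over $u=k^2$. This shows that $V(\lambda,c)-\Theta(\lambda,0)$ is a positive constant times $\lambda^4\Phi(\lambda)$, where
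\[
\Phi(\lambda)=\int_{-c}^\infty\kappa_\lambda(y)D_3(y)\d y .
\]
The hypotheses give $\Phi(\lambda_*)=\Phi'(\lambda_*)=0$. In particular, $\{D_3<0\}$ is not empty. We must show that $\Phi(\lambda)>0$ for $\lambda\neq\lambda_*$.

Let $\Omega=\{y>-c:\kappa_{\lambda_*}(y)>0\}$. This interval contains $(-c,1]$. Indeed, this could fail only if $0<s\leq\lambda_*$. But then $\Theta(\lambda_*,0)=1\leq V(\lambda_*,1/A_\alpha)$ by~\eqref{legendre}, contrary to $c>1/A_\alpha$.

On $\Omega$, the variable $\xi=y/(1-\lambda_*y/s)$ increases with $y$, and the two conditions on $\Phi$ read
\[
\int_\Omega\kappa_{\lambda_*}D_3\d y=\int_\Omega\xi\,\kappa_{\lambda_*}D_3\d y=0 .
\]
The ratio
\[
\kappa_\lambda/\kappa_{\lambda_*}=\bigl(1-(\lambda-\lambda_*)\xi/s\bigr)_+^{s-4}
\]
is a convex function of $\xi$, and is strictly convex where $y<0$. Let $P$ be the affine function of $\xi$ that agrees with it at $y_1$ and $y_2$. Then $(\kappa_\lambda/\kappa_{\lambda_*}-P)D_3\geq0$ on $\Omega$, with strict inequality on $(-c,0)$. Since $D_3\geq0$ outside $\Omega$,
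\[
\Phi(\lambda)\geq\int_\Omega\Bigl(\frac{\kappa_\lambda}{\kappa_{\lambda_*}}-P\Bigr)\kappa_{\lambda_*}D_3\d y>0 .
\]
This completes the proof.\hfill$\square$

\section{Proof of Inequality~(\ref{elem})}\label{app-elem}

Let $u(\tau)=(1+t\tau)^{-\omega/t}$ for $0\leq\tau<1$. Then $u(0)=1$, $u'(0)=-\omega$ and $u''=\omega(1-\omega)\chi$, where $\chi(\tau)=(1+t\tau)^{-(2-3\omega)/t}$. There are three cases.
\begin{itemize}
\item If $\frac25\leq\omega\leq\frac35$, then $\chi$ is convex, so $\chi\geq1-(2-3\omega)\tau$.
\item If $\frac35<\omega<\frac23$, the exponent lies in $(0,1)$ and $-\frac13<t<0$, so $\chi\geq1+t\tau\geq1-\frac\tau3$.
\item If $\frac23\leq\omega\leq1$, then $\chi\geq1$.
\end{itemize}
In each case $\chi\geq1-\frac32(1-\omega)\tau$. Put $x=(1-\omega)\tau\in[0,1]$ and integrate twice:
\[
\tau+u(\tau)\geq1+x+\tfrac12\omega(1-\omega)\tau^2\bigl(1-\tfrac x2\bigr).
\]
Since $(1+x)(1-\frac x2)\geq1$, squaring gives
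\begin{align*}
(\tau+u(\tau))^2&\geq(1+x)^2+\omega(1-\omega)\tau^2\\
&=(1+\tau)(1+t\tau)+\omega\tau^2,
\end{align*}
which is~\eqref{elem}.\hfill$\square$

\end{document}
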